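\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}

\title{Sidorenko's inequality for long linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
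A system of $m$ linear equations in $k$ variables is Sidorenko over $\FF_p$ if every subset of $\FF_p^n$ of density $\alpha$ contains at least an $\alpha^k$ fraction of its solutions. Translation invariance is necessary for this. We show that it is close to sufficient when all equations spanned by the system are long.

(1) Every translation-invariant system of large girth has solution density at least $\alpha^{k+O(mp/\log p)}$, however large $k$ is, and the order $mp/\log p$ is best possible for odd $p$. Such a system becomes Sidorenko when boundedly many additive quadruples are added. (2) Over $\FF_3$, a system of two equations whose girth is at most a small constant times the number of variables is Sidorenko if and only if it is translation-invariant and its shortest equation is Sidorenko. A similar classification holds in every rank, and it fails for $p\geq17$. (3) Almost every translation-invariant integer system containing a given equation $E$ is Sidorenko over $\FF_p$ exactly when $E$ is. The proofs combine entropy with the polynomial Freiman--Ruzsa theorem and the slice rank method.
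\end{abstract}

\maketitle

\section{Introduction}

Sidorenko \cite{S93} conjectured that a bipartite graph with $e$ edges has homomorphism density at least $\alpha^e$ in every graph of edge density $\alpha$. A counterexample was recently announced \cite{O26}. Bipartiteness nevertheless remains the right hypothesis for weaker statements. Every bipartite graph lies in a complete bipartite graph, which satisfies the inequality, and Conlon, Fox and Sudakov \cite{CFS10} proved an approximate form of the inequality for all bipartite graphs.

Saad and Wolf \cite{SW17} asked the corresponding questions for systems of linear equations over finite fields. Here the obvious necessary condition is translation invariance. This paper studies how far that condition is from being sufficient. We first fix the terminology.

\begin{definition}
An $m\times k$ \emph{linear system} is a matrix $L\in\ZZ^{m\times k}$. When we work over $\FF_p$, we reduce $L$ modulo $p$ and assume that it has rank $m$.
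\begin{enumerate}
\item An \emph{equation of $L$} is a nonzero vector in its row span. The \emph{length} of an equation is the size of its support. A \emph{subsystem} is a system formed by equations of $L$, on a set of variables containing their supports.
\item For $j\in[m]$, let $d_j(L)$ be the least number of variables that occur in $j$ linearly independent equations of $L$. The \emph{girth} of $L$ is $d_1(L)$.
\item We call $L$ \emph{translation-invariant} if its columns sum to zero.
\end{enumerate}
\end{definition}

The numbers $d_j(L)$ are the generalized Hamming weights \cite{Wei91} of the row span.

\begin{definition}
For $f\colon\FF_p^n\to\mathbb R$, put
\[
t_L(f)=\EE_{\mathbf x\in(\FF_p^n)^k:\,L\mathbf x=0}\,f(x_1)\cdots f(x_k).
\]
The \emph{gap} $\gamma_p(L)$ is the least $\gamma\geq0$ such that
\[
t_L(f)\geq(\EE f)^{k+\gamma}\qquad\text{for all $n$ and all $f\colon\FF_p^n\to[0,1]$},
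\]
and it is $\infty$ if no such $\gamma$ exists. The system is \emph{Sidorenko} over $\FF_p$ if $\gamma_p(L)=0$.
\end{definition}

By convexity, a Sidorenko system is \emph{common}, meaning that $t_L(f)+t_L(1-f)\geq2^{1-k}$ for all such $f$. Systems of finite gap are called weakly Sidorenko in \cite{FY23}.

A single equation is Sidorenko if and only if its coefficients split into pairs with sum zero; sufficiency is due to Saad and Wolf \cite{SW17} and necessity to Fox, Pham and Zhao \cite{FPZ21}. The basic example is the \emph{additive quadruple} $x_1+x_2-x_3-x_4=0$. For two or more equations, most known results are negative. Kam\v{c}ev, Liebenau and Morrison showed that systems of odd girth are not Sidorenko \cite{KLM21b}, and that systems with an irredundant $2\times4$ subsystem are not even common \cite{KLM21a}. Altman \cite{Alt22a} showed that $2\times k$ systems of girth $k-1$ are not Sidorenko. Dong, Li and Zhao \cite{DLZ24} and Altman and Liebenau \cite{AL24} showed that they are uncommon for even $k$ and large $p$. The common $2\times5$ systems were determined in \cite{DLZ24}, apart from two cases that were settled in \cite{C26}.

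The positive results rest on a symmetric arrangement of the variables. The main example is the family of systems with a tree template \cite{KLM21b}, each of which is by definition spanned by Sidorenko equations. According to the recent account in \cite{FY26}, no characterization of Sidorenko systems has been conjectured except over $\FF_2$. For systems without symmetry, the polynomial method often shows that the gap is finite \cite{FLS18,FY23,Gij21}, but the resulting bounds grow with $k$. For one translation-invariant equation, for instance, the removal lemma of Fox, Lov\'asz and Sauermann \cite{FLS18} gives $\gamma_p(L)=O(k\log p)$.

Our first result bounds the gap independently of $k$ and finds its worst-case order of magnitude. Put
\[
\Gamma_p=\min_{0<x\leq1}\frac{1+x+\dots+x^{p-1}}{x^{(p-1)/p}},\qquad \kappa_p=(p-1)\log_p\Gamma_p-1.
\]
Then $\kappa_2=0$. Taking $x=3/5$ gives $\kappa_3<0.85$. Taking $x=1/2$ gives $\Gamma_p<4$, so $\kappa_p=O(p/\log p)$.

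\begin{theorem}\label{thm:approx}
Let $p$ be a prime and $m\geq1$.
\begin{enumerate}
\item For every $\eps>0$ there is $s_0$ such that every translation-invariant $m\times k$ system $L$ of girth at least $s_0$ has
\[
\gamma_p(L)\leq\kappa_pm+\eps.
\]
\item If $p$ is odd, there are translation-invariant systems of $m$ equations, of arbitrarily large girth, with $\gamma_p(L)\geq c\,mp/\log p$. Here $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The proof shows more: additive quadruples can pay for the loss in (1). Translation invariance therefore plays, for systems of large girth, the role that bipartiteness plays for graphs. We also obtain a statement with no condition on the girth.

\begin{theorem}\label{thm:embed}
For every prime $p$ and every $m\geq1$ there is $C$ such that the following hold for every $m\times k$ system $L$ over $\FF_p$.
\begin{enumerate}
\item Suppose $L$ has girth at least $C$. Then $L$ is a subsystem of a Sidorenko system if and only if it is translation-invariant. In that case the union of $L$ with $\lfloor\kappa_pm\rfloor+1$ additive quadruples, on disjoint sets of variables, is Sidorenko.
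\item If $\gamma_p(L)$ is finite, then $\gamma_p(L)\leq C$.
\end{enumerate}
\end{theorem}

Over $\FF_2$ and $\FF_3$, every translation-invariant system has finite gap \cite{FY23}. Over these fields, part (2) thus says that \emph{every} translation-invariant system of $m$ equations satisfies $t_L(f)\geq(\EE f)^{k+O_m(1)}$.

The inequality $\kappa_3<1$ leads to an exact classification.

\begin{theorem}\label{thm:class}
Let $p\in\{2,3\}$ and $m\geq2$. There is $C_m$ such that the following holds. Let $L$ be an $m\times k$ system over $\FF_p$ with
\[
d_{j+1}(L)\geq C_m\,d_j(L)\qquad\text{for }1\leq j<m.
\]
Then $L$ is Sidorenko if and only if it is translation-invariant and its shortest equation is Sidorenko.

For every prime $p\geq17$, this statement is false for $m=2$, whatever the constant.
\end{theorem}

For $m=2$, the theorem classifies the Sidorenko $2\times k$ systems over $\FF_3$ that have no zero column and have girth at most $k/C_2$. Nothing is required of the second equation beyond translation invariance. For example,
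\begin{equation}\label{eq:example}
x_1+x_2=x_3+x_4,\qquad y_1+y_2+\dots+y_{3t}=0
\end{equation}
is Sidorenko over $\FF_3$ for all large $t$. For $p=2$, the theorem confirms in its range the conjecture of Frederickson and Yepremyan (see \cite{FY26}) that translation-invariant systems over $\FF_2$ are Sidorenko.

The counterexamples for $p\geq17$ have very unbalanced coefficients. For typical coefficients, the same criterion holds over all large fields at once.

\begin{theorem}\label{thm:random}
Fix $M,m\geq1$, and fix an equation $E$ whose coefficients are nonzero integers in $[-M,M]$ with sum zero. Choose the rows of an $m\times k$ matrix $L$ independently and uniformly from the integer vectors in $[-M,M]^k$ with sum zero. With probability tending to $1$ as $k\to\infty$, the following hold.
\begin{enumerate}
\item For every prime $p$, we have $\gamma_p(L)=O_{M,m}\big(\sqrt{(\log k)/k}\big)$.
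\item For every prime $p>M$, the system obtained from $L$ by imposing $E$ on the first variables is Sidorenko over $\FF_p$ if and only if $E$ is.
\end{enumerate}
\end{theorem}

We deduce this from a deterministic statement with explicit constants, Proposition~\ref{prop:balanced}. It yields systems of two equations that are Sidorenko for all odd $p$, although only one equation in their span is Sidorenko, up to scaling (Example~\ref{ex:explicit}).

We prove these results by building random solutions of large entropy. This approach was introduced for graphs by Li and Szegedy \cite{LS11} and Szegedy \cite{Sze14}, and was brought to linear systems in \cite{KLM21b}. The idea that an additive quadruple can compensate for a non-Sidorenko equation is due to Altman \cite{Alt22b}, who used it near constant functions. To apply it to all functions, we measure both the gain from a short equation and the loss from a long one by the entropy of sums of independent copies of one random variable. By an inequality of Kaimanovich and Vershik \cite{KV83}, a few terms can be inserted into a long sum at a small fraction of this gain. That is enough for Theorem~\ref{thm:random}. For the other theorems we also use the polynomial Freiman--Ruzsa theorem \cite{GGMT24} and the slice rank method.

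Our constants are large, and the results do not classify all Sidorenko systems. They leave the following questions open.

\begin{question}
Does the classification in Theorem~\ref{thm:class} hold for $p\in\{5,7,11,13\}$ when the shortest equation is an additive quadruple?
\end{question}

\begin{question}
What is the best constant in place of $\kappa_p$ in Theorem~\ref{thm:approx}?
\end{question}

\paragraph{\textbf{Outline}.} Section~\ref{sec:prelim} collects the tools that we quote. Section~\ref{sec:template} defines entropy templates and proves the extension result (Proposition~\ref{prop:extend}) behind all of our theorems. Theorems~\ref{thm:approx} and~\ref{thm:embed} are proved in Section~\ref{sec:approx}, Theorem~\ref{thm:class} in Section~\ref{sec:class}, and Theorem~\ref{thm:random} in Section~\ref{sec:random}. The last of these sections is independent of the other two. Two lemmas are proved in the appendix.

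\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy}

We write $\HH$ for Shannon entropy and $\II$ for mutual information, with natural logarithms. Let $A,B,C$ be independent random variables in a finite abelian group. We often use that $\HH(A+B)\geq\HH(A)$. We also need the Kaimanovich--Vershik inequality \cite{KV83}
\begin{equation}\label{eq:KV}
\HH(A+B+C)-\HH(A+B)\leq\HH(A+C)-\HH(A)
\end{equation}
and the entropic Ruzsa triangle inequality \cite{Ruz09}
\begin{equation}\label{eq:ruzsa}
\HH(A-B)+\HH(C)\leq\HH(A+C)+\HH(B+C).
\end{equation}

Let $y$ be a random variable, $\phi$ a map, and $Y$ a random variable with the distribution of $\phi(y)$. To \emph{lift} $Y$ to a copy of $y$ is to sample from the distribution of $y$ conditioned on $\phi(y)=Y$, independently of all other variables given $Y$. The lift has the distribution of $y$. Adjoining it to a tuple that determines $Y$ raises the entropy of the tuple by exactly $\HH(y)-\HH(Y)$.

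\subsection{Deficits}

Let $\mu$ be a probability distribution on $G=\FF_p^n$, and let $\Lambda$ be a positive integer. We take $\Lambda=1$ in Sections~\ref{sec:approx} and~\ref{sec:class}, and $\Lambda=M$ in Section~\ref{sec:random}.

\begin{definition}
For $t\geq1$, let
\[
S_t=\sum_{i=1}^t\sum_{\lambda=1}^\Lambda\lambda X_{i,\lambda},\qquad D_t=\log|G|-\HH(S_t),
\]
where the $X_{i,\lambda}$ are independent with distribution $\mu$. We call $D_t$ the $t$-th \emph{deficit} of $\mu$.
\end{definition}

The sequence $D_t$ is nonnegative and nonincreasing. By \eqref{eq:KV}, it is convex. Comparing slopes gives
\begin{equation}\label{eq:convex}
D_b-D_{b+u}\leq\frac{u}{b-a}\,D_a\qquad\text{for }1\leq a<b\text{ and }u\geq1.
\end{equation}

\subsection{Three theorems from additive combinatorics}

The first is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao. We state the case of its entropic form \cite[Theorem 1.3]{GGMT24} in which the two random variables are $S$ and $-S$.

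\begin{theorem}\label{thm:PFR}
Let $S,S'$ be independent and identically distributed in a finite vector space over $\FF_p$. There is a subspace $K$ such that, with $U_K$ uniform on $K$ and independent of $S$,
\[
\HH(S+U_K)-\tfrac12\HH(S)-\tfrac12\log|K|=O_p\big(\HH(S+S')-\HH(S)\big).
\]
\end{theorem}

The second follows from Tao's slice rank form of the method of Croot, Lev and Pach \cite{CLP17} and Ellenberg and Gijswijt \cite{EG17}; see \cite[Theorem 1.2]{LS19}.

\begin{theorem}\label{thm:slice}
Let $p\geq3$. For $i\in[J]$, let $(z_1^{(i)},\dots,z_p^{(i)})$ be a $p$-tuple of vectors in $\FF_p^d$. Suppose that $z_1^{(i_1)}+\dots+z_p^{(i_p)}=0$ holds if and only if $i_1=\dots=i_p$. Then $J\leq\Gamma_p^d$.
\end{theorem}

The third is a case of the removal lemma of Fox, Lov\'asz and Sauermann \cite[Theorem 1.3]{FLS18}.

\begin{theorem}\label{thm:FLS}
For every prime $p\geq3$ there is $C$ with the following property. Let $0<\eps<1$ and $A_1,\dots,A_p\subseteq\FF_p^d$. Either $z_1+\dots+z_p=0$ has at least $\eps^Cp^{d(p-1)}$ solutions in $A_1\times\dots\times A_p$, or all solutions can be destroyed by deleting fewer than $\eps p^d$ elements from each $A_i$.
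\end{theorem}

\subsection{Two necessary conditions}

The following facts are known (compare \cite{KLM21a,KLM21b}). We include the short proofs.

\begin{lemma}\label{lem:necessary}
If $\gamma_p(L)<\infty$, then $L$ is translation-invariant. If $L$ is Sidorenko and has a unique shortest equation $E$ up to scaling, then $E$ is Sidorenko.
\end{lemma}

\begin{proof}
If $L$ is not translation-invariant, then it has no solution in $\{1\}\subseteq\FF_p$, so its gap is infinite.

Next let $E$ have length $s$, and regard it as an equation in $s$ variables. Suppose $t_E(f)<(\EE f)^s$, and put $g=f-\EE f$. Any $s-1$ coordinates of a uniform solution of $E$ are independent and uniform. Hence $t_E(f)=(\EE f)^s+t_E(g)$, and so $t_E(g)<0$. In a uniform solution of $L$, every set of at most $s$ coordinates other than the support of $E$ is independent and uniform. Therefore
\[
t_L(1/2+\eps g)=2^{-k}+2^{s-k}\eps^st_E(g)+O(\eps^{s+1}),
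\]
which is less than $2^{-k}$ for small $\eps>0$.
\end{proof}

\section{Entropy template}\label{sec:template}

Dong, Li and Zhao \cite{DLZ24} certify that a system is uncommon by exhibiting a Fourier template. We certify lower bounds on $t_L$ by exhibiting random solutions with prescribed marginals.

\begin{definition}
Let $L$ be an $m\times k$ system and $\mu$ a distribution on $G$. A \emph{$\mu$-template} for $L$ is a random vector $X\in G^k$ such that $LX=0$ and every coordinate has distribution $\mu$. Its \emph{surplus} is
\[
\sigma(X)=\HH(X)-k\HH(\mu)+m\log|G|.
\]
A random vector is \emph{$(r,a)$-layered} if its coordinates can be partitioned into $r$ possibly empty \emph{layers}, each consisting of at most $a$ mutually independent coordinates. Different layers need not be independent.
\end{definition}

\begin{example}\label{ex:symmetric}
Consider the equation $\sum_{i=1}^sa_i(x_i-x_i')=0$. Take independent $X_1,\dots,X_s$ with distribution $\mu$, and put $Y=\sum_ia_iX_i$. Lift $Y$ to a second copy $(X_1',\dots,X_s')$. The result is a $(2,s)$-layered template of entropy $2s\HH(\mu)-\HH(Y)$, so its surplus is $\log|G|-\HH(Y)$. If all $a_i$ lie in $[\Lambda]$, the surplus is at least $D_s$.
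\end{example}

The next two lemmas pass between templates and solution densities. Both are standard in the entropy method (compare \cite{Sze14}).

\begin{lemma}\label{lem:transfer}
Let $f\colon G\to[0,1]$ have mean $\alpha>0$, and let $\mu=f/(\alpha|G|)$. Then $D_t\leq\log(1/\alpha)$ for all $t\geq1$. Every $\mu$-template $X$ for $L$ satisfies
\[
t_L(f)\geq\alpha^ke^{\sigma(X)}.
\]
\end{lemma}

\begin{proof}
Since $\mu\leq1/(\alpha|G|)$ pointwise, we have $\HH(S_t)\geq\HH(\mu)\geq\log(\alpha|G|)$. Let $\rho$ be the distribution of $X$. By Jensen's inequality,
\[
\frac{t_L(f)}{\alpha^k|G|^m}=\sum_{L\mathbf x=0}\prod_i\mu(x_i)\geq\EE\,\frac{\prod_i\mu(X_i)}{\rho(X)}\geq e^{\HH(X)-k\HH(\mu)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:converse}
Let $c>0$ and $\gamma\geq0$. Suppose that $t_L(1_A)\geq c(|A|/p^n)^{k+\gamma}$ for all $n$ and all $A\subseteq\FF_p^n$. Then for every $\mu$ there is a $\mu$-template for $L$ with surplus at least $-\gamma(\log|G|-\HH(\mu))$.
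\end{lemma}

The proof of Lemma~\ref{lem:converse} is in Appendix~\ref{app:converse}.

We now explain how to add long equations to a system that already has a template. To see the idea, consider
\[
x_1+x_2-2x_3+\sum_{i=1}^N(y_i-y_i')=0.
\]
Without the $x_i$, Example~\ref{ex:symmetric} would apply. We can cancel the $x_i$ by setting $y_1=y_2=x_3$, $y_1'=x_1$ and $y_2'=x_2$, but these identifications waste entropy. So we add a common sum of many fresh variables to $y_1$ and $y_1'$, and another to $y_2$ and $y_2'$. We then keep only the totals and resample the summands. The totals retain little information about the $x_i$, by \eqref{eq:convex}, and this information is all that we lose.

For a multiset $P$ of column vectors in $\FF_p^m$, let $\Sigma_P=\sum_{v\in P}vX_v\in G^m$, where the $X_v$ are independent with distribution $\mu$. Write $e_1,\dots,e_m$ for the standard basis.

\begin{setup}\label{setup}
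Let
\begin{equation}\label{eq:block}
L=\begin{pmatrix}L_0&0\\B_0&L'\end{pmatrix},
\end{equation}
where $L'$ has $m$ rows, and let $X^0$ be a $\mu$-template for $L_0$. We allow $L_0$ to have no rows and no columns, and then $\sigma(X^0)=0$. We assume the following.
\begin{itemize}
\item Modulo $p$, the columns of $L'$ are partitioned into multisets $\eta_1P,\dots,\eta_qP$ and $R$. Here $\eta_1=1$, each $\eta_c$ is $\pm1$, and $\eta_1+\dots+\eta_q\equiv0\pmod p$.
\item Let $x$ consist of $X^0$ and one new independent variable with distribution $\mu$ for each column of $R$. Then $x$ is $(r,a)$-layered.
\item The matrix $(B_0\ R)$ is congruent modulo $p$ to an integer matrix $B$ with entries in $[-M,M]$ and all row sums equal to zero.
\item Put $\ell=rM$. For some $b\geq1$, we have $P=P_0\sqcup P_1$, where $P_0$ consists of $\ell(a+b)$ copies of $\lambda e_j$ for each $\lambda\in[\Lambda]$ and $j\in[m]$.
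\end{itemize}
\end{setup}

\begin{proposition}\label{prop:extend}
Assume Setup~\ref{setup}. Let $Z_1,\dots,Z_q$ be random variables, each distributed as $\Sigma_{P_1}$, with $\sum_c\eta_cZ_c=0$. Let $T\in G^m$ be independent of them, with independent coordinates distributed as $S_{\ell b}$. Then $L$ has a $\mu$-template $X$ with
\[
\sigma(X)\geq\sigma(X^0)+m\log|G|+\HH(T+Z_1,\dots,T+Z_q)-q\HH(T+Z_1)-2qm\ell(D_b-D_{a+b}).
\]
If $L$ has $k$ columns, then $X$ is $(r+q(m\ell+1),k)$-layered.
\end{proposition}

\begin{proof}
Write $h=\HH(\mu)$ and $\delta=D_b-D_{a+b}$.

\emph{Step 1: writing $Bx$ as a difference.} Fix $j\in[m]$. For each layer $I$ of $x$ and each $t\in[M]$, form the two sums
\[
\sum_{i\in I:\,B_{ji}\geq t}x_i\qquad\text{and}\qquad\sum_{i\in I:\,B_{ji}\leq-t}x_i.
\]
This gives $\ell$ sums of each kind, and each has at most $a$ mutually independent terms. The total of the first kind minus the total of the second kind is $(Bx)_j$. Since the row sum is zero, both kinds have the same total number $u$ of terms.

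We pad each sum with fresh independent variables so that it becomes a copy of $S_a$. For either kind, this takes $\ell a-u$ variables with coefficient $1$, and $\ell a$ variables with each coefficient $2,\dots,\Lambda$. We use the same fresh variables, with the same coefficients, for both kinds. Call the padded sums $V'_{ji}$ and $V_{ji}$ respectively, for $i\in[\ell]$. Each is distributed as $S_a$, and
\begin{equation}\label{eq:difference}
(Bx)_j+\sum_{i=1}^\ell V_{ji}-\sum_{i=1}^\ell V'_{ji}=0.
\end{equation}

\emph{Step 2: adding common summands.} Let $T_{ji}$, for $j\in[m]$ and $i\in[\ell]$, be independent copies of $S_b$, independent of everything so far. We realize $T$ as $T_j=\sum_iT_{ji}$. Put
\[
A_{ji}=V_{ji}+T_{ji},\qquad A'_{ji}=V'_{ji}+T_{ji},\qquad U_j=\sum_iA_{ji},\qquad U'_j=\sum_iA'_{ji}.
\]
Each $A_{ji}$ is distributed as $S_{a+b}$. For the arrays $A=(A_{ji})$ and $V=(V_{ji})$, we therefore have
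\[
m\ell\,\HH(S_b)=\HH(A\mid V)\leq\HH(A)\leq m\ell\,\HH(S_{a+b}).
\]
It follows that
\begin{equation}\label{eq:A}
\HH(A)\geq m\ell\,\HH(S_{a+b})-m\ell\delta\qquad\text{and}\qquad\II(A;V)\leq m\ell\delta.
\end{equation}
The same holds for $A'$ and $V'$.

\emph{Step 3: the totals of the $q$ parts.} Take $(Z_1,\dots,Z_q)$ independent of everything so far. Put $Y_1=U+Z_1$, and $Y_c=U'+Z_c$ for $c\geq2$. Since $\eta_2+\dots+\eta_q\equiv-1$, equation \eqref{eq:difference} gives
\begin{equation}\label{eq:solved}
Bx+\sum_c\eta_cY_c=Bx+U-U'=0.
\end{equation}
Conditioning further on $V$ and $V'$, we find
\begin{equation}\label{eq:joint}
\HH(Y_1,\dots,Y_q\mid x)\geq\HH(T+Z_1,\dots,T+Z_q).
\end{equation}
Also $\HH(Y_1\mid V)=\HH(T+Z_1)$, and $\II(Y_1;V)\leq\II(A,Z_1;V)=\II(A;V)$. By \eqref{eq:A}, and by the same argument for $c\geq2$,
\begin{equation}\label{eq:single}
\HH(Y_c)\leq\HH(T+Z_1)+m\ell\delta\qquad\text{for all }c.
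\end{equation}

\emph{Step 4: lifting.} Lift each $A_{ji}$ to the $(a+b)\Lambda$ independent variables that make up a copy of $S_{a+b}$, and attach these to the corresponding columns $\lambda e_j$ of $P_0$. Lift $Z_1$ to the $|P_1|$ independent variables that make up $\Sigma_{P_1}$. Together these form a random vector $\tilde y^1\in G^P$ with $\sum_{v\in P}v\tilde y^1_v=Y_1$. Its coordinates have distribution $\mu$, and they split into $m\ell+1$ layers. Since $A$ and $Z_1$ are independent, \eqref{eq:A} gives
\begin{equation}\label{eq:lift}
\HH(\tilde y^1)=\HH(A)+m\ell\big((a+b)\Lambda h-\HH(S_{a+b})\big)+|P_1|h\geq|P|h-m\ell\delta.
\end{equation}
Define $\tilde y^c$ for $c\geq2$ in the same way, from $A'$ and $Z_c$.

Now keep only $x,Y_1,\dots,Y_q$, and lift each $Y_c$ to a new copy $y^c$ of $\tilde y^c$. Attach $y^c$ to the columns $\eta_cP$. By \eqref{eq:solved}, the vector $X=(x,y^1,\dots,y^q)$ is a $\mu$-template for $L$, and it is layered as claimed. Its entropy is
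\[
\HH(X)=\HH(X^0)+|R|h+\HH(Y_1,\dots,Y_q\mid x)+\sum_c\big(\HH(\tilde y^c)-\HH(Y_c)\big).
\]
The matrix $L'$ has $|R|+q|P|$ columns, so \eqref{eq:joint}, \eqref{eq:single} and \eqref{eq:lift} give the bound on $\sigma(X)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:approx} and~\ref{thm:embed}}\label{sec:approx}

\subsection{Introduction}\label{subsec:approx-intro}

In this section and the next, $\Lambda=1$. We begin with the example that shows what loss to expect.

\begin{example}\label{ex:poisson}
Let $p$ be odd and $p\mid k$, and let $E_k$ be the equation $y_1+\dots+y_k=0$. For fixed $c>0$ and $k\geq c$, define $f_k\colon\FF_p\to[0,1]$ by $f_k(0)=1$, $f_k(1)=c/k$ and $f_k=0$ elsewhere. As $k\to\infty$, we have $\EE f_k\to1/p$ and
\[
\frac{t_{E_k}(f_k)}{(\EE f_k)^k}=p\,(1+c/k)^{-k}\sum_{p\mid i}\binom ki(c/k)^i\longrightarrow p\,\rho_p(c),\qquad\text{where }\rho_p(c)=e^{-c}\sum_{p\mid i}\frac{c^i}{i!}.
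\]
With $\theta=2\pi/p$, we have $p\rho_p(c)-1=\sum_{j=1}^{p-1}\exp(c(e^{ij\theta}-1))$. For large $c$, the terms $j=1$ and $j=p-1$ have the largest absolute value, by an exponential factor. They are negative when $c\sin\theta$ is an odd multiple of $\pi$. Thus for every odd $p$ there is $c$ with $\rho_p(c)<1/p$.

Now take $c=p/e$. Stirling's formula gives $c^p/p!<1/3$. Since $(pj)!\geq(p!)^j$, it follows that
\begin{equation}\label{eq:rho}
\rho_p(p/e)\leq\tfrac32e^{-p/e}.
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(2)]
The disjoint union $L_k$ of $m$ copies of $E_k$ is translation-invariant and has girth $k$. By Example~\ref{ex:poisson},
\[
\liminf_{k\to\infty}\gamma_p(L_k)\geq m\sup_{c>0}\big(\log_p(1/\rho_p(c))-1\big).
\]
The supremum is positive for every odd $p$. By \eqref{eq:rho}, it is at least $(1/e-o(1))p/\log p$ as $p\to\infty$.
\end{proof}

For the upper bound, note that all but boundedly many columns of a system can be arranged in $p$ identical parts. Proposition~\ref{prop:extend} then reduces the problem to the single equation $z_1+\dots+z_p=0$, where each $z_c$ is a long sum of independent variables. At a suitable scale such a sum is nearly uniform on a subspace. We use the removal lemma inside that subspace and the slice rank bound in a complement.

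\subsection{Zero-sum couplings}

Let $\Omega$ be a finite vector space over $\FF_p$. A \emph{zero-sum coupling} of a distribution $\nu$ on $\Omega$ is a random vector $\mathbf Z=(Z_1,\dots,Z_p)$ with $Z_1+\dots+Z_p=0$ in which each $Z_c$ has distribution $\nu$. Translating all coordinates by the same vector preserves the equation. So the next two lemmas apply equally to distributions on a coset of a subspace.

\begin{lemma}\label{lem:dense}
Every $\nu$ on $\Omega$ has a zero-sum coupling with
\[
\HH(\mathbf Z)\geq(p-1)\log|\Omega|-O_p\big(\log|\Omega|-\HH(\nu)\big).
\]
\end{lemma}

\begin{proof}
For $p=2$, take $Z_1=Z_2$. Let $p\geq3$, and let $A$ be a set of density $\alpha>0$. If fewer than $|A|/p$ elements are deleted from each of $p$ copies of $A$, some element survives in every copy, and it gives a solution. Theorem~\ref{thm:FLS} with $\eps=\alpha/p$ therefore shows that $z_1+\dots+z_p=0$ has solution density at least $(\alpha/p)^C$ in $A$. Now apply Lemma~\ref{lem:converse}.
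\end{proof}

\begin{lemma}\label{lem:sparse}
Every $\nu$ on $\Omega$ has a zero-sum coupling with
\[
\HH(\mathbf Z)\geq p\HH(\nu)-(1+\kappa_p)\log|\Omega|.
\]
\end{lemma}

We prove Lemma~\ref{lem:sparse} in Appendix~\ref{app:sparse}. Applied to the uniform distribution on $\FF_p$, it shows that $\kappa_p\geq0$.

For an $\Omega$-valued random variable $W$, put $\Delta(W)=\log|\Omega|-\HH(W)$.

\begin{lemma}\label{lem:coupling}
Let $S,S',W$ be independent $\Omega$-valued random variables, with $S'$ distributed as $S$. Put $\theta=\HH(S+S')-\HH(S)$. Then the distribution of $S+W$ has a zero-sum coupling with
\[
\HH(\mathbf Z)\geq p\HH(W)-\log|\Omega|-\min\big\{\kappa_p\Delta(S),\ (p-2)\Delta(S)-(p-1)\Delta(W)\big\}-O_p(\theta).
\]
\end{lemma}

\begin{proof}
Let $K$ be given by Theorem~\ref{thm:PFR}, and let $\pi\colon\Omega\to\Omega/K$ be the quotient map. The differences $\HH(S+U_K)-\HH(S)$ and $\HH(S+U_K)-\log|K|$ are nonnegative, and their sum is $O_p(\theta)$. Since $\HH(S+U_K)=\HH(\pi S)+\log|K|$, we obtain
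\begin{equation}\label{eq:K}
\log|K|-\HH(S\mid\pi S)=O_p(\theta),\qquad\log|K|=\HH(S)+O_p(\theta).
\end{equation}

Choose a coset of $K$ according to the distribution of $\pi S$, and apply Lemma~\ref{lem:dense} to the conditional distribution of $S$ on that coset. This gives a zero-sum coupling $\mathbf S$ of $S$ whose coordinates all lie in one coset. By \eqref{eq:K},
\[
\HH(\mathbf S\mid\pi\mathbf S)\geq(p-1)\log|K|-O_p(\theta).
\]
Let $\mathbf W$ be any zero-sum coupling of $W$, independent of $\mathbf S$. Then $\mathbf Z=\mathbf S+\mathbf W$ is a zero-sum coupling of $S+W$. We have $\HH(\pi\mathbf Z)\geq\HH(\pi\mathbf W)$, and
\[
\HH(\mathbf Z\mid\pi\mathbf Z)\geq\HH(\mathbf Z\mid\mathbf W,\pi\mathbf S)=\HH(\mathbf S\mid\pi\mathbf S).
\]
Adding the two gives
\begin{equation}\label{eq:Z}
\HH(\mathbf Z)\geq\HH(\pi\mathbf W)+(p-1)\log|K|-O_p(\theta).
\end{equation}
The two terms of the minimum come from two choices of $\mathbf W$.

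For the first, let $K'$ be a complement of $K$, with quotient map $\pi'\colon\Omega\to\Omega/K'$. Choose a coset of $K'$ according to the distribution of $\pi'W$, and apply Lemma~\ref{lem:sparse} to the conditional distribution of $W$ on it. The map $\pi$ is injective on each coset of $K'$, and $\HH(\pi'W)\leq\log|K|$. Hence
\begin{align*}
\HH(\pi\mathbf W)\geq\HH(\mathbf W\mid\pi'\mathbf W)&\geq p\HH(W\mid\pi'W)-(1+\kappa_p)\log|K'|\\
&\geq p\HH(W)-p\log|K|-(1+\kappa_p)\log|K'|.
\end{align*}
Now $\log|K|+\log|K'|=\log|\Omega|$, and $\log|K'|=\Delta(S)+O_p(\theta)$ by \eqref{eq:K}. So \eqref{eq:Z} gives
\[
\HH(\mathbf Z)\geq p\HH(W)-\log|\Omega|-\kappa_p\Delta(S)-O_p(\theta).
\]

For the second, take $\mathbf W=(W,\dots,W)$. Then $\HH(\pi\mathbf W)\geq\HH(W)-\log|K|$, and \eqref{eq:Z} gives
\begin{align*}
\HH(\mathbf Z)&\geq\HH(W)+(p-2)\HH(S)-O_p(\theta)\\
&=p\HH(W)-\log|\Omega|-(p-2)\Delta(S)+(p-1)\Delta(W)-O_p(\theta).\qedhere
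\end{align*}
\end{proof}

\subsection{Adding long equations}

\begin{proposition}\label{prop:long}
For all $p$, $m\geq1$, $r_0\geq0$ and $\eps>0$ there is a positive integer $C=C(p,m,r_0,\eps)$ with the following property. Let $a\geq1$. Let $L$ be a translation-invariant system in $k$ variables of the form \eqref{eq:block}, where $L'$ has $m$ rows, rank $m$ and girth at least $Ca$. Let $X^0$ be an $(r_0,a)$-layered $\mu$-template for $L_0$. Then $L$ has a $(C,k)$-layered $\mu$-template $X$ with
\[
\sigma(X)\geq\sigma(X^0)-\min\big\{\kappa_pmD_a,\ (p-2)mD_a-(p-1)\Delta\big\}-\eps D_a,
\]
where $\Delta=m\log|G|-\HH(\Sigma_{L'})$.
\end{proposition}

\begin{proof}
We first arrange the columns as in Setup~\ref{setup}. Call a vector in $\FF_p^m$ frequent if it occurs at least $Ca/p^m$ times as a column of $L'$. The frequent vectors span $\FF_p^m$. Otherwise some equation of $L'$ would vanish on all of them, and its length would be less than $Ca$. Row operations on the last $m$ rows change neither the templates nor $\Delta$, so we may assume that $e_1,\dots,e_m$ are frequent.

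Divide the multiplicity of each column of $L'$ by $p$, with remainder. This partitions the columns into $p$ copies of a multiset $P$ and a multiset $R$ with $|R|<p^{m+1}$. Each $e_j$ occurs at least $\lfloor C/p^{m+1}\rfloor a$ times in $P$. Take $q=p$ and $\eta_1=\dots=\eta_p=1$. If each variable of $R$ is given its own layer, then $x$ is $(r,a)$-layered with $r=r_0+p^{m+1}$.

The row sums of $(B_0\ R)$ vanish modulo $p$, because $L$ is translation-invariant. Represent the entries of a row in $\{0,\dots,p-1\}$. If their sum is $pt$, then at least $t$ of them are nonzero, and we subtract $p$ from $t$ of these. This gives the matrix $B$, with $M=p$ and $\ell=rp$.

Next we choose the scale $b$. Let $J$ be a large integer, depending on $p,m,r_0,\eps$. Since $D_a-D_{2^Ja}\leq D_a$, there is $b=2^ia$ with $0\leq i<J$ such that
\[
D_b-D_{2b}\leq D_a/J.
\]
Take $C$ so large that $\lfloor C/p^{m+1}\rfloor\geq(2\ell+2)2^J$ and $C\geq r+p(m\ell+1)$. Then $P=P_0\sqcup P_1$ as in Setup~\ref{setup}, and $P_1$ still contains $2b$ copies of each $e_j$. Accordingly, write $\Sigma_{P_1}=S+W$ with $S$ and $W$ independent. Here the coordinates of $S$ are independent copies of $S_b$, and $W$ has a further independent copy $S'$ of $S$ as a summand.

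Apply Lemma~\ref{lem:coupling} in $\Omega=G^m$. We have
\[
\theta=m(D_b-D_{2b})\leq mD_a/J,\qquad\Delta(S)=mD_b\leq mD_a,\qquad\Delta(W)\geq\Delta,
\]
where the last inequality holds because $W$ is a partial sum of $\Sigma_{L'}$. Let $\beta$ be the minimum in the statement of the proposition. We obtain a zero-sum coupling $\mathbf Z$ of $\Sigma_{P_1}$ with
\[
\HH(T+Z_1,\dots,T+Z_p)\geq\HH(\mathbf Z)\geq p\HH(W)-m\log|G|-\beta-O_p(mD_a/J).
\]
By \eqref{eq:KV} and the convexity of $D_t$,
\begin{align*}
\HH(T+Z_1)-\HH(W)&\leq\HH(T+S+S')-\HH(S')\\
&=m(D_b-D_{(\ell+2)b})\leq m(\ell+1)D_a/J.
\end{align*}
Finally, $D_b-D_{a+b}\leq D_b-D_{2b}\leq D_a/J$. Inserting these three bounds in Proposition~\ref{prop:extend} gives
\[
\sigma(X)\geq\sigma(X^0)-\beta-O_{p,m,r_0}(D_a/J).
\]
The result follows when $J$ is large enough.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(1)]
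Apply Proposition~\ref{prop:long} with $L_0$ empty and $a=1$. Every $\mu$ then has a template with surplus at least $-(\kappa_pm+\eps)D_1$. Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
(1) A Sidorenko system is translation-invariant by Lemma~\ref{lem:necessary}, and hence so are its subsystems. Conversely, let $L$ be translation-invariant, and let $L_0$ be the disjoint union of $j=\lfloor\kappa_pm\rfloor+1$ additive quadruples. Independent copies of the template in Example~\ref{ex:symmetric} give a $(2j,2)$-layered template for $L_0$ with surplus $jD_2$. Apply Proposition~\ref{prop:long} to the disjoint union of $L_0$ and $L$, with $a=2$ and $\eps=j-\kappa_pm$. If the girth of $L$ is large enough, we get a template of nonnegative surplus for every $\mu$. By Lemma~\ref{lem:transfer}, the union is Sidorenko.

(2) Let $\gamma_p(L)<\infty$, so that $L$ is translation-invariant. Define $u_0=0$, and
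\[
u_{j+1}=u_j+C(p,m-j,u_j,1)\qquad\text{for }0\leq j<m.
\]
Put $d_0(L)=0$, and let $j\leq m$ be maximal with $d_j(L)\leq u_j$. Let $L_0$ consist of $j$ independent equations of $L$ in $d_j(L)$ variables. After row operations, $L$ has the form \eqref{eq:block}.

If $j=m$, then $L$ is $L_0$ with free variables added, and $\gamma_p(L)=\gamma_p(L_0)$. Suppose $j<m$. A nontrivial combination of the last $m-j$ rows, together with $L_0$, involves more than $u_{j+1}$ variables. Hence $L'$ has rank $m-j$ and girth at least $C(p,m-j,u_j,1)$. In particular, a uniform solution of $L$ restricts to a uniform solution of $L_0$. Thus $t_{L_0}(f)\geq t_L(f)$ for all $f\colon G\to[0,1]$, and $L_0$ has finite gap. Lemma~\ref{lem:converse} gives a template for $L_0$ with surplus at least $-\gamma_p(L_0)D_1$, and any such template is $(u_j,1)$-layered. Proposition~\ref{prop:long} and Lemma~\ref{lem:transfer} now give
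\[
\gamma_p(L)\leq\gamma_p(L_0)+\kappa_pm+1.
\]
In both cases $L_0$ has finite gap and at most $u_m$ variables. There are only finitely many such systems over $\FF_p$, so $\gamma_p(L)$ is bounded in terms of $p$ and $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

\subsection{Introduction}

We start with the examples that limit the theorem.

\begin{example}\label{ex:seventeen}
Let $Q$ be the additive quadruple, and let $E_k$ and $f_k$ be as in Example~\ref{ex:poisson}. The functions $f_k$ tend to the indicator of $0$, so $t_Q(f_k)/(\EE f_k)^4\to p$. For the disjoint union $L$ of $Q$ and $E_k$, it follows that
\[
\frac{t_L(f_k)}{(\EE f_k)^{k+4}}\longrightarrow p^2\rho_p(c).
\]
By \eqref{eq:rho}, the limit for $c=p/e$ is at most $\frac32p^2e^{-p/e}$. This is less than $0.84$ at $p=17$, and it decreases with $p$ from there on. So for $p\geq17$ and large $k$, the system $L$ is not Sidorenko. It is translation-invariant, its shortest equation is $Q$, and $d_2(L)/d_1(L)\to\infty$. This proves the last assertion of Theorem~\ref{thm:class}. In particular, the analogue of \eqref{eq:example} fails for these primes.
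\end{example}

\begin{remark}
For $p=3$, choose $c$ with $3\rho_3(c)<1$. The same computation shows that $Q$ together with sufficiently many disjoint copies of $E_k$ is not Sidorenko for large $k$. So it is not enough in Theorem~\ref{thm:class} to assume the growth condition only for $j=1$.
\end{remark}

For $m=2$, the positive part of the theorem follows at once from Proposition~\ref{prop:long}. The shortest equation has surplus $D_a$, where $2a$ is its length, and the second equation costs at most $(\kappa_p+\eps)D_a$. For larger $m$ these costs cannot simply be added. The second term of the minimum in Proposition~\ref{prop:long} lets us show that enough surplus remains at the next scale.

\subsection{Proof of the classification}

Let $p\in\{2,3\}$, and write $d_j=d_j(L)$. Define $r_1=2$ and $r_{j+1}=C(p,1,r_j,1/40)$, and put
\[
C_m=41\max_{j\leq m}r_j+1.
\]

Since $d_2>2d_1$, the shortest equation of $L$ is unique up to scaling. The two conditions in the theorem are therefore necessary, by Lemma~\ref{lem:necessary}. Assume now that they hold.

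For each $j$, choose a $j$-dimensional subspace $\mathcal V_j$ of the row span that involves $d_j$ variables. We claim that $\mathcal V_j\subseteq\mathcal V_{j+1}$. This is clear for $j=m-1$. If it failed for some smaller $j$, then $\mathcal V_j+\mathcal V_{j+1}$ would have dimension at least $j+2$ and involve at most $d_j+d_{j+1}<d_{j+2}$ variables, which is impossible.

Let $L_j$ be the system defined by $\mathcal V_j$ on its $d_j$ variables. Each $L_j$ is translation-invariant. The system $L_{j+1}$ has the form \eqref{eq:block}, with $L_j$ in place of $L_0$ and with $L'$ a single equation. This equation has $d_{j+1}-d_j$ coefficients, all equal to $\pm1$. Also, $L$ is $L_m$ with free variables added. By Lemma~\ref{lem:transfer}, it suffices to prove the following.

\begin{lemma}
For every $\mu$ and every $j\in[m]$, the system $L_j$ has an $(r_j,d_j)$-layered $\mu$-template with surplus at least $D_{41d_j}$.
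\end{lemma}

\begin{proof}
We use induction on $j$. The equation $L_1$ is Sidorenko, so by \cite{FPZ21} it has the form $\sum_{i=1}^{d_1/2}(x_i-x_i')=0$. Example~\ref{ex:symmetric} gives surplus $D_{d_1/2}\geq D_{41d_1}$.

Assume the lemma for some $j<m$. Put $a=41d_j$ and $u=d_{j+1}$, so that $u\geq a$. The equation $L'$ has length at least $(C_m-1)d_j\geq r_{j+1}a$. Proposition~\ref{prop:long} gives an $(r_{j+1},u)$-layered template $X$ for $L_{j+1}$ with
\[
\sigma(X)\geq D_a-\beta-D_a/40,\qquad\text{where }\beta=\min\{\kappa_pD_a,\ (p-2)D_a-(p-1)\Delta\}.
\]
If $p=2$, then $\beta\leq-\Delta$. If $p=3$, we bound the minimum by the average of its two terms. Since $\kappa_3<0.85$, this gives $\beta\leq0.925D_a-\Delta$. In both cases,
\begin{equation}\label{eq:carry}
\sigma(X)\geq\Delta+D_a/20.
\end{equation}

It remains to compare $\Delta$ with $D_{41u}$. The variable $\Sigma_{L'}$ is a partial sum of $A-A'$, where $A$ and $A'$ are independent copies of $S_u$. Applying \eqref{eq:ruzsa} with an independent copy of $S_{41u}$ gives
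\[
\HH(\Sigma_{L'})\leq\HH(A-A')\leq2\HH(S_{42u})-\HH(S_{41u}).
\]
By \eqref{eq:convex}, we have $D_{41u}-D_{42u}\leq D_u/40\leq D_a/40$. Therefore
\[
\Delta\geq D_{41u}-2(D_{41u}-D_{42u})\geq D_{41u}-D_a/20.
\]
Together with \eqref{eq:carry}, this gives $\sigma(X)\geq D_{41u}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

\subsection{Introduction}

When most columns come in opposite pairs, we can use Proposition~\ref{prop:extend} with two parts in place of $p$ parts. The coupling is then trivial, and all constants are explicit and independent of $p$. In this section $\Lambda=M$.

\begin{definition}
An integer matrix with $m$ rows and entries in $[-M,M]$ is \emph{$(a,N)$-balanced} if its columns can be partitioned into multisets $P$, $-P$ and $R$ such that $|R|\leq a$, and $P$ contains at least $N$ copies of $\lambda e_j$ for each $\lambda\in[M]$ and $j\in[m]$.
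\end{definition}

\begin{proposition}\label{prop:balanced}
Let $a\geq1$, and let $L'$ be $(a,N)$-balanced with $m$ rows.
\begin{enumerate}
\item If the row sums of $L'$ are zero and $N\geq4Ma$, then $\gamma_p(L')\leq16mM^2a/N$ for every prime $p$.
\item Let $L$ have the form \eqref{eq:block}, with entries in $[-M,M]$ and zero row sums. Suppose that $L_0$ is a single equation $E$ in at most $a$ variables, with nonzero coefficients, and that $N\geq144mM^2a$. Then for every prime $p>M$, the system $L$ is Sidorenko over $\FF_p$ if and only if $E$ is.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:explicit}
Take $m=1$, $M=2$, $a=4$ and $N\geq2304$. The system
\[
x_1+x_2-x_3-x_4=0,\qquad y_1+y_2-2y_3+\sum_{i=1}^N(z_i-z_i'+2w_i-2w_i')=0
\]
is Sidorenko over $\FF_p$ for every odd prime $p$. Apart from multiples of the first row, every equation in its span has odd length, and so is not Sidorenko.
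\end{example}

\subsection{Balanced systems}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
We use Setup~\ref{setup} with $q=2$, $\eta_2=-1$ and $B=(B_0\ R)$. The row sums of $B$ are zero because $P$ and $-P$ cancel. Suppose that $x$ is $(r,a)$-layered and that $N\geq4\ell a$, where $\ell=rM$. Put $b=\lfloor N/\ell\rfloor-a$. Then $P$ contains $P_0$, and $b-a\geq N/\ell-3a\geq N/(4\ell)$. By \eqref{eq:convex},
\[
D_b-D_{a+b}\leq4\ell aD_a/N.
\]
Apply Proposition~\ref{prop:extend} with $Z_1=Z_2$. Since $\HH(T+Z_1,T+Z_2)=\HH(T+Z_1)\leq m\log|G|$, we obtain a template with
\begin{equation}\label{eq:balanced}
\sigma(X)\geq\sigma(X^0)-4m\ell(D_b-D_{a+b})\geq\sigma(X^0)-\frac{16m\ell^2a}{N}D_a.
\end{equation}

For (1), take $L_0$ empty and $r=1$, and apply Lemma~\ref{lem:transfer}.

For (2), every equation of $L$ that is not a multiple of $E$ has length at least $N>a$. So if $L$ is Sidorenko, then $E$ is Sidorenko by Lemma~\ref{lem:necessary}. Conversely, let $E$ be Sidorenko. By \cite{FPZ21}, its coefficients split into pairs with sum zero modulo $p$. In each pair, one coefficient is congruent to an element of $[M]$. Example~\ref{ex:symmetric} therefore gives a $(2,a)$-layered template $X^0$ with $\sigma(X^0)\geq D_a$. Taking $R$ as a third layer, we have $\ell=3M$, and \eqref{eq:balanced} gives $\sigma(X)\geq0$. By Lemma~\ref{lem:transfer}, $L$ is Sidorenko.
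\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
First let the entries of $L$ be independent and uniform in $[-M,M]\cap\ZZ$. By Hoeffding's inequality, with probability $1-O_{M,m}(k^{-2m})$, every possible column occurs
\[
k/(2M+1)^m\pm\sqrt{mk\log k}
\]
times. By the local central limit theorem, all row sums vanish with probability $\Omega_{M,m}(k^{-m/2})$. So the same estimate on the columns holds with probability $1-o(1)$ in the model of the theorem.

When it holds, $L$ is $(a,N)$-balanced with $a=O_{M,m}(\sqrt{k\log k})$ and $N=\Omega_{M,m}(k)$. The same is true after deleting the boundedly many columns that belong to the variables of $E$. For large $k$, both conclusions follow from Proposition~\ref{prop:balanced}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}

Put $D=\log|G|-\HH(\mu)$. Choose distributions $\mu_N\to\mu$ on $G$ whose values are multiples of $1/N$. Let $A_N\subseteq G^N$ be the set of sequences with empirical distribution $\mu_N$. It has density $e^{-N(D+o(1))}$. By hypothesis, the number of solutions of $L$ in $A_N$ is at least
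\[
\exp\big(N\big((k-m)\log|G|-(k+\gamma)D-o(1)\big)\big).
\]
Choose one of these solutions uniformly at random, and read off its $k$ entries at a uniformly random position in $[N]$. The result is a $\mu_N$-template for $L$. By the subadditivity and concavity of entropy, its entropy is at least
\[
(k-m)\log|G|-(k+\gamma)D-o(1).
\]
A subsequence of these distributions on $G^k$ converges. The limit is a $\mu$-template with surplus at least $-\gamma D$. \qed

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

We reduce to Theorem~\ref{thm:slice} by sampling and deletion. Fox and Lov\'asz \cite{FL17} used such a reduction, with random subspaces, for three variables. We sample independent solutions, and use the symmetry of the equation to control their overlaps.

For $p=2$, take $Z_1=Z_2$. Let $p\geq3$ and $\Omega=\FF_p^d$. Let $\mathcal Z$ be the set of $p$-tuples with sum zero whose entries lie in the support of $\nu$. Zero-sum couplings of $\nu$ exist, since all coordinates may be taken equal. Let $\rho$ be the distribution of one with maximum entropy. It is unique by strict concavity, so it is invariant under permutations of the coordinates. Put
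\[
\tau=\frac{p\HH(\nu)-\HH(\rho)}{p-1}.
\]
Since $(1+\kappa_p)\log|\Omega|=(p-1)d\log\Gamma_p$, we must show that $\tau\leq d\log\Gamma_p$.

\emph{The form of $\rho$.} Every $z\in\mathcal Z$ has positive probability in some zero-sum coupling: give a small equal weight to all permutations of $z$, and complete the marginals with constant tuples. The function $-t\log t$ has infinite derivative at $0$, so $\rho$ is positive on all of $\mathcal Z$. By Lagrange multipliers, $\log\rho(z)=\sum_c\psi_c(z_c)$ on $\mathcal Z$ for some functions $\psi_c$. Averaging over permutations gives one function $\psi$ with
\begin{equation}\label{eq:product}
\log\rho(z)=\sum_{c=1}^p\psi(z_c)\quad\text{for }z\in\mathcal Z,\qquad\text{and hence}\qquad\EE_\nu\psi=-\HH(\rho)/p.
\end{equation}

Let $\varphi(j)$ be the entropy of any $j$ coordinates under $\rho$. By symmetry and submodularity, $\varphi$ is concave. The linear function $\tau+j(\HH(\nu)-\tau)$ agrees with $\varphi$ at $j=1$ and $j=p$, so it is at most $\varphi(j)$ in between. Hence every partition of $[p]$ into nonempty blocks $I_1,\dots,I_r$ satisfies
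\begin{equation}\label{eq:partition}
\sum_{t=1}^r\varphi(|I_t|)\geq\HH(\rho)+(r-1)\tau.
\end{equation}

\emph{Sampling.} We may assume that $\tau>0$. Fix $0<\eps<\tau/(3p)$, and let $N\to\infty$. Regard an element $z$ of $\mathcal Z^N$ as a $p$-tuple of vectors $z_c\in\Omega^N$. Let $\rho_I^N$ be the marginal of the product distribution $\rho^N$ on the coordinates in $I\subseteq[p]$. Call $z$ \emph{typical} if
\begin{enumerate}
\item[(i)] $\sum_{t=1}^N\psi(z_c(t))\geq-N(\HH(\rho)/p+\eps)$ for every $c\in[p]$, and
\item[(ii)] $\rho_I^N(z_I)\leq e^{-N(\varphi(|I|)-\eps)}$ for every nonempty $I\subseteq[p]$.
\end{enumerate}
By the law of large numbers, a sample from $\rho^N$ is typical with probability $1-o(1)$. By \eqref{eq:product}, each element of $\mathcal Z^N$ that satisfies (i) has probability at least $e^{-N(\HH(\rho)+p\eps)}$. So at most $e^{N(\HH(\rho)+p\eps)}$ elements satisfy (i).

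Take $J=\lceil e^{N(\tau-3p\eps)}\rceil$ independent samples $z^{(1)},\dots,z^{(J)}$ from $\rho^N$. Call $(i_1,\dots,i_p)\in[J]^p$ \emph{bad} if its entries are not all equal, every $z^{(i_c)}$ is typical, and $\sum_cz_c^{(i_c)}=0$.

Fix a tuple $(i_1,\dots,i_p)$, and let $I_1,\dots,I_r$ be the classes of equal entries, with $r\geq2$. If the tuple is bad, then $(z_1^{(i_1)},\dots,z_p^{(i_p)})$ lies in $\mathcal Z^N$, satisfies (i), and satisfies (ii) for each $I_t$. Its restrictions to the $I_t$ are independent. By \eqref{eq:partition}, the tuple is bad with probability at most
\[
e^{N(\HH(\rho)+p\eps)}\prod_{t=1}^re^{-N(\varphi(|I_t|)-\eps)}\leq e^{-N((r-1)\tau-2p\eps)}.
\]
The expected number of bad tuples is therefore
\[
O_p\Big(\sum_{r=2}^pJ^re^{-N((r-1)\tau-2p\eps)}\Big)=O_p(Je^{-p\eps N})=o(J).
\]

Delete every sample that is not typical, and one sample from every bad tuple. For some outcome, $(1-o(1))J$ samples remain. They satisfy the hypothesis of Theorem~\ref{thm:slice} in $\FF_p^{dN}$, so $(1-o(1))J\leq\Gamma_p^{dN}$. This gives $\tau-3p\eps\leq d\log\Gamma_p$. Letting $\eps\to0$ completes the proof. \qed

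\end{document}
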